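\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Cc}{\widehat{\mathbb C}}
\newcommand{\Circle}{\mathbb S^1}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}{\overline}
\newcommand{\tT}{\widetilde T}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
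\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Transcendental correspondences without global hypotheses]{Transcendental correspondences without global hypotheses: existence and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drach, Mukherjee and Pardo-Sim\'on mated Fuchsian groups with hyperbolic or strongly geometrically finite entire maps whose Fatou components are all bounded. We remove the global hypotheses on the map. Every invariant parabolic basin of finite degree, of any transcendental entire function, can be mated with a Hecke group. For attracting basins, and for more general groups, a condition at finitely many periodic points suffices.

This condition cannot be dropped. For subhyperbolic maps of finite order with bounded local degree on the Julia set, the mating exists if and only if no asymptotic value lands on one of these points. We also treat a class of basins of infinite degree, and show that $e^w/w=ze^{1/z}$ is a mating of $e^z-1$ with the theta group.
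\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A holomorphic correspondence may act like a map on one invariant set and like a group on another. The first such \emph{matings} were found by Bullett and Penrose \cite{BP}, and there is now a broad theory for polynomials and rational maps \cite{MM,LLM,BLLM}. Following an example of Bullett and Freiberger \cite{BF}, Drach, Mukherjee and Pardo-Sim\'on \cite{DMP} extended this theory to transcendental entire maps, by inserting a Fuchsian group into an invariant basin.

The maps in \cite{DMP} are hyperbolic or strongly geometrically finite. They have no asymptotic values, and all their Fatou components are bounded Jordan domains. In the attracting case the number of critical points per Fatou component is uniformly bounded, and in the parabolic case the group is a Hecke group. We show that none of these global assumptions on the map is needed. It is enough to control the map over the points that are to become cusps of the group. At those points there is a genuine obstruction, which has no counterpart for rational maps.

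\subsection{Matings along a basin}

Throughout, $f$ is a transcendental entire function, with Julia set $J(f)$, singular set $S(f)$ and (closed) postsingular set $\cP(f)$. We write $f\in\mathcal B$ if $S(f)$ is bounded. A \emph{basin} is an invariant attracting or parabolic Fatou component $U$; it is simply connected. It has \emph{degree} $d$ if $f\colon U\to U$ is proper of degree $d$. We fix a Riemann map $\phi\colon\D\to U$ and put
\[
B:=\phi^{-1}\circ f\circ\phi,\qquad R:=\C\sm\bigcup_{k\ge0}f^{-k}(U).
\]

Let $\mathscr G(d)$ be the larger of the two classes of groups in \cite{DMP}, denoted there by $\mathscr G_{\rm attr}(d)$. Each $G\in\mathscr G(d)$ comes with an ideal polygon $T\subset\D$, whose $p$ vertices form a set $\mathcal S$, and with a factor Bowen--Series map $F\colon\ovl\D\sm T\to\ovl\D$ of degree $d$ on $\Circle$ (see Section~\ref{sec:groups}). The class contains the Hecke group $\mathcal H_d\cong\mathbb Z/2*\mathbb Z/(d+1)$, for which $p=1$.

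\begin{defn}[Conformal combination]\label{def:comb}
A \emph{conformal combination} of $(f,U)$ and $G$ consists of an orientation-preserving homeomorphism $\Phi$ of $\C$, a conformal isomorphism $\Xi\colon\D\to\Phi(U)$, and a map $g$, such that:
\begin{enumerate}[label=(C\arabic*),leftmargin=12mm]
\item $\Xi|_T$ extends to a homeomorphism of $\ovl T$ onto the closure of a bounded Jordan domain $\tT$, and $g\colon\C\sm\tT\to\C$ is continuous, and holomorphic in the interior;
\item $g\circ\Xi=\Xi\circ F$ on $\D\sm T$;
\item $g\circ\Phi=\Phi\circ f$ outside a bounded subset of $U$, and $\Phi$ is conformal on $\Int R$.
\end{enumerate}
\end{defn}

These are the objects built in the proof of \cite[Theorem~4.1]{DMP}. The statement of that theorem records the conjugacy only off the grand orbit of $U$; our non-existence results refer to Definition~\ref{def:comb}.

If $U$ has degree $d\ge2$, then $B$ is a Blaschke product, and both $B$ and $F$ are conjugate to $z^d$ on $\Circle$. A \emph{marking} is an orientation-preserving circle homeomorphism $\mm$ with $F\circ\mm=\mm\circ B$. A combination \emph{realizes} $\mm$ if $\Xi^{-1}\circ\Phi\circ\phi$ extends continuously to $\Circle$ by $\mm$.

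Put $X:=\mm^{-1}(\mathcal S)$. We call $\mm$ \emph{admissible} if $U$ is attracting, or if $X$ contains the parabolic fixed point of $B$. In the parabolic case, admissible markings exist whenever $F$ fixes a vertex of $T$, that is, unless $\D/G$ has two cone points of order two.

At each $\xi\in X$ the map $\phi$ has a radial limit $x_\xi\in\Cc$ (Lemma~\ref{lem:cusps}), which we call a \emph{cusp point}. It is \emph{new} if $\xi$ is repelling for $B$. A finite cusp point is a repelling or parabolic point of period one or two. All cusp points are finite if $U$ is bounded or $f\in\mathcal B$.

\begin{defn}[Tame points]\label{def:tame}
Let $x$ be a repelling or parabolic periodic point, let $\Delta=D(x,\delta)$, and let $\Delta^*$ be the component of $f^{-1}(\Delta)$ containing the periodic preimage of $x$. A \emph{pullback of order $k\ge1$} is a component $W$ of $f^{-k}(\Delta)$ with $f^{k-1}(W)\not\subset\Delta^*$.

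We call $x$ \emph{tame} if there is $N$ such that, for all small $\delta$ and all pullbacks, $f^k\colon W\to\Delta$ is proper of degree at most $N$. If $x$ is parabolic, we also require that these maps have no critical value other than $x$.
\end{defn}

For instance, every repelling periodic point outside $\cP(f)$ is tame.

\subsection{Statement of the main result}

Write $\C_*=\C\sm\{0\}$ and $\eta(z)=1/z$.

\begin{mainthm}
Let $f$ be any transcendental entire function, $U$ a basin of degree $d\ge2$, $G\in\mathscr G(d)$, and $\mm$ an admissible marking.

\smallskip\noindent{\rm(A)} If the new cusp points are finite and tame, then a conformal combination realizes $\mm$. Moreover, there is a transcendental meromorphic function $\hh$ on $\C$, whose only pole is a simple pole at $0$, such that the $(\infty:\infty)$ correspondence
\begin{equation}\label{eq:corr}
\mathfrak C=\Big\{(z,w)\in\C_*\times\C_*:\ \frac{\hh(w)-\hh(\eta(z))}{w-\eta(z)}=0\Big\}
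\end{equation}
is a mating of $f$ and $G$ in the following sense.
\begin{enumerate}[label=\rm(\roman*),leftmargin=10mm]
\item There is a partition $\C_*=\cR\sqcup\cE$ into a closed and an open set, both fully invariant under $\mathfrak C$. We have $\cR=\cR_0\cup\eta(\cR_0)$ with $\cR_0$ closed, and a forward branch of $\mathfrak C$ on $\cR_0$ is conjugate to $f|_R$, conformally in the interior.
\item There are simply connected components $\cW_0,\dots,\cW_{p-1}$ of $\cE$ such that the branches of $\mathfrak C$ preserving their union generate a group of conformal automorphisms. The stabilizer of $\cW_0$ acts on $\cW_0$ as a group conformally conjugate to $G$.
\end{enumerate}

\noindent{\rm(B)} If a conformal combination realizes $\mm$, then all cusp points are finite. If in addition $f\in\mathcal B$ has finite order, then no logarithmic asymptotic value is eventually mapped to a repelling cusp point.
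\end{mainthm}

Properties (i) and (ii) are those of \cite[Theorem~6.2]{DMP}. ``Eventually mapped'' includes being equal. A parabolic basin and a Hecke group have no new cusp point, so part (A) gives the following.

\begin{cor}\label{cor:par}
Every parabolic basin of degree $d\ge2$, of every transcendental entire function, can be mated with $\mathcal H_d$.
\end{cor}

Recall that $f$ is \emph{geometrically finite} if $S(f)\sm J(f)$ is compact and $\cP(f)\cap J(f)$ is finite. It is \emph{subhyperbolic} if it also has no parabolic cycle.

\begin{cor}\label{cor:gf}
In the setting of the Main Theorem, let $f$ be geometrically finite, with uniformly bounded local degree on $J(f)$. If no asymptotic value is eventually mapped to a new cusp point, then $\mm$ is realized. This condition is also necessary when $f$ has finite order and the new cusp points are repelling, as they are for subhyperbolic maps.
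\end{cor}

The sufficient condition holds for all hyperbolic and all strongly geometrically finite maps, so the Main Theorem of \cite{DMP} is a special case. One might hope that attracting basins need no hypothesis either. This is false.

\begin{cor}\label{cor:ex}
The following attracting basins have degree two, and admit no conformal combination with any group in $\mathscr G(2)$:
\begin{enumerate}[label=\rm(\alph*),leftmargin=10mm]
\item the basin of the fixed point near $-1$ of $(2z+z^2)e^{\eps z}$, for small $\eps\ne0$, which is a bounded quasidisk;
\item the basin of $-1$ for the postsingularly finite map $ze^{z+1}$.
\end{enumerate}
\end{cor}

By contrast, Corollary~\ref{cor:par} mates $ze^z$ with the modular group. The construction also reaches some basins of infinite degree.

\begin{thm}\label{thm:inf}
Let $U$ be a basin such that $f\colon U\to U\sm\{a\}$ is a universal covering. Assume that $U$ is parabolic, or that $U$ is attracting and $\phi$ has a finite tame radial limit at some fixed point of $B$ on $\Circle$. Then there is a correspondence \eqref{eq:corr} satisfying {\rm(i)} and {\rm(ii)}, with $p=1$, for the theta group $\langle z+2,\,-1/z\rangle$. For $f(z)=e^z-1$ one can take $\hh(z)=e^z/z$.
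\end{thm}

\subsection{Connections with earlier work}

Creating a parabolic point by a surgery in a sector is due to Ha\"{\i}ssinsky \cite{Ha}, and pinching was applied to correspondences in \cite{BH}. The quasiconformal matching of a parabolic basin with a Hecke group comes from \cite{BLLM}. The passage from a combination to a correspondence follows \cite{MM,LLM,DMP}. The recent paper \cite{LMM} enlarges the class of groups that can be mated with polynomials; here we enlarge the class of maps.

In the attracting case, \cite{DMP} uses David's theorem and the uniform geometry of all preimages of $U$. We instead confine the unbounded distortion to the preimages of finitely many sectors, and show that these are relatively separated. A length--area argument, in the spirit of \cite{Le,HT,CT}, then integrates the Beltrami coefficient. This also works at parabolic cusp points, where David's condition can fail. The obstruction in (B) is inspired by the rigidity of escaping dynamics found in \cite{DG,Re}.

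\subsection{Organization of the paper}

Section~\ref{sec:maps} collects facts on entire maps. Section~\ref{sec:groups} recalls the groups and matches them with Blaschke products. Part (A) is proved in Sections~\ref{sec:comb} and~\ref{sec:corr}, part (B) and the last two corollaries in Section~\ref{sec:obs}, and Theorem~\ref{thm:inf} in Section~\ref{sec:inf}. The letters $c,C$ denote positive constants that may change from line to line.

\section{Mateable entire maps}\label{sec:maps}

\subsection{Expansion near infinity}

Let $h$ be holomorphic and a covering over $\{|w|>M\}$, and suppose that the components of the preimage of this set are simply connected and omit $0$. The Eremenko--Lyubich estimate \cite[Lemma~1]{EL} gives
\begin{equation}\label{eq:EL}
|zh'(z)|\ge2|h(z)|\qquad\text{whenever $|h(z)|$ is large.}
\end{equation}
Thus $h$ expands the cylindrical metric $|dz|/|z|$ there. This applies to every $f\in\mathcal B$.

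An asymptotic value $s\in\C$ is \emph{logarithmic} if some component of $f^{-1}(D(s,\delta))$ is a universal cover of $D(s,\delta)\sm\{s\}$. Asymptotic values that are isolated in $S(f)$ are logarithmic.

\subsection{Geometrically finite maps}

\begin{lemma}\label{lem:gf}
Let $f$ be geometrically finite, with local degree at most $M$ on $J(f)$. A periodic point $x\in J(f)$ is tame if no asymptotic value is eventually mapped to it.
\end{lemma}

\begin{proof}
The Fatou set consists of the basins of finitely many attracting or parabolic cycles, and all other cycles are repelling \cite{MB}; see also \cite{ARS}. The iterates converge to the former cycles uniformly on $S(f)\sm J(f)$. Hence $\cP(f)$ is compact, and its non-periodic points in $J(f)$ are isolated in it. So for small $\delta$,
\[
S(f)\cap\Delta\subset\{x\},\qquad \cP(f)\cap f^{-1}(\Delta)\subset\Delta^*\cup f^{-1}(x).
\]
Let $W$ be a pullback of order $k$, and let $W_j$ be the component of $f^{-j}(\Delta)$ containing $f^{k-j}(W)$. As $\cP(f)$ is forward invariant, $S(f)\cap W_j\subset f^{-j}(x)$ for $0\le j\le k$.

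By induction, $W_j$ is a disk containing exactly one point $x_j$ of $f^{-j}(x)$, and $f\colon W_{j+1}\to W_j$ is conformally a power map branched only over $x_j$. Here we use that $x_j$ is not an asymptotic value. The degree exceeds one only if $x_j\in\cP(f)\cap J(f)$. The points $x_j$ are distinct, since $x_1$ is not periodic. Thus we can take $N=M^{\#(\cP(f)\cap J(f))}$.
\end{proof}

\section{Fuchsian groups and compatibility with basins}\label{sec:groups}

\subsection{Factor Bowen--Series maps}

The groups in $\mathscr G(d)$ uniformize finite-area genus zero orbifolds with at least one puncture, at most two cone points of order two, and at most one of higher order. We use the following description; see \cite[\S2]{MM} and \cite[\S3.2]{DMP}.

There are integers $n,p$ with $np=d+1$, and a closed ideal $np$-gon $\Pi$ invariant under $\rho(z)=e^{2\pi i/n}z$. Its $G$-translates tile $\D$, and its vertices are parabolic fixed points. Let $D_0,\dots,D_{p-1}$ be the closed half-planes cut off by $p$ consecutive sides. There are an involution $j\mapsto j'$ and elements $\gamma_j$ with
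\[
\gamma_{j'}=\gamma_j^{-1},\qquad\gamma_j(D_j)=\D\sm\Int D_{j'},\qquad G=\langle\rho,\gamma_0,\dots,\gamma_{p-1}\rangle .
\]
With $q(z)=z^n$, one sets $T=q(\Int\Pi)$ and $F\circ q=q\circ\gamma_j$ on $D_j$. The map $F$ restricts to an orientation-reversing involution of $\partial T$, and is conjugate to $z^d$ on $\Circle$.

\subsection{Two pairs of polygons}

Fix an admissible marking. By a \emph{lens} of a polygon in $\D$ we mean a component of its complement in $\D$.

\subsubsection*{The group side}
Choose a $G$-invariant family of small disjoint horodisks at the vertices of the tiling, and write $H_s$ for their images under $q$. Let
\[
Q:=T\cup\bigcup_{s\in\mathcal S}H_s.
\]
Define $Q^1$ in the same way, using $\Pi$ together with its adjacent tiles, and the horodisks at all their vertices. Then $F$ maps each of the $dp$ lenses of $Q^1$ univalently onto one of the $p$ lenses of $Q$.

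At each $s\in\mathcal S$ there is a half-plane coordinate $\zeta$ with $H_s=\{\im\zeta>h\}$, in which $T\cap H_s$ is a vertical half-strip. We scale these coordinates so that $F$ reads $\zeta\mapsto\zeta-1$ to the right of the strip and $\zeta\mapsto\zeta+1$ to the left. The curves $\beta_s^\pm(t)=\pm t+ih$ satisfy $F(\beta^\pm_s(t+1))=\beta^\pm_{F(s)}(t)$ for large $t$.

\subsubsection*{The map side}
At the repelling points $\xi\in X$ choose Koenigs coordinates $\kappa$ that send $\D$ locally to the upper half-plane, and in which $B$ is multiplication by some $\lambda>1$, constant along each cycle. The \emph{sector} at $\xi$ is
\begin{equation}\label{eq:sector}
\kappa=\lambda^{-t}e^{i\pi(2+u)/4},\qquad |u|<1,\quad t\text{ large}.
\end{equation}
Its sides $\alpha^\pm_\xi(t)$ are given by $u=\pm1$. We call $t$ the \emph{depth}; it decreases by one under $B$.

If $U$ is parabolic, then hyperbolic steps along orbits tend to zero, so the Denjoy--Wolff point $\xi_0\in X$ is a triple fixed point of $B$. We then work in the upper half-plane, with $\xi_0=\infty$ and $B(z)=z-\frac1{2z}+O(z^{-2})$. There are repelling Fatou coordinates $\tau^\pm(z)=z^2+O(z)$ along the two ends of $\mathbb R$, real on $\mathbb R$, with $\tau^\pm\circ B=\tau^\pm-1$. Put $\alpha^\pm_{\xi_0}(t)=(\tau^\pm)^{-1}(t\pm i)$. Cauchy's estimates give
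\begin{equation}\label{eq:alpha}
\im\alpha^\pm\sim\tfrac12t^{-1/2},\qquad(\re\alpha^\pm)'\sim\pm\tfrac12t^{-1/2},\qquad(\im\alpha^\pm)'\sim-\tfrac14t^{-3/2}.
\end{equation}
The sector at $\xi_0$ is the region near $\infty$ lying above these two curves. In all cases $B(\alpha_\xi^\pm(t+1))=\alpha^\pm_{B(\xi)}(t)$.

In the attracting case normalize $B(0)=0$ and let $P_0=\{|z|<1-\eps\}$. In the parabolic case let $P_0=\{\im z>\eps\}$. Then $B$ maps the closure of $P_0$ in $\D$ into $P_0$, and every orbit in $\D$ enters $P_0$. For small $\eps$, the disk $P_0$ contains all critical values of $B$ in $\D$, and its boundary crosses each $\alpha^\pm_\xi$ once, transversally.

Let $P$ be the union of $P_0$ and the parts of the sectors outside $P_0$. It is a Jordan domain with $\ovl P\cap\Circle=X$ and $B(P)\subset P$. Put $P^k=B^{-k}(P)$. Each of the $dp$ lenses of $P^1$ is mapped univalently onto a lens of $P$.

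\subsubsection*{Common structure}
The marking matches the lenses of $P,P^1$ with those of $Q,Q^1$, compatibly with the dynamics. Inside $\D$, the set $\partial P\cap\partial P^1$ consists of tails of the curves $\alpha^\pm_\xi$. The rest of $\partial P\cap\D$ consists of $p$ arcs, each made of three smooth pieces. The set $P^1\sm\ovl P$ consists of $p$ Jordan domains, whose ideal vertices are the points of $B^{-1}(X)\sm X$. All corners in $\D$ are transversal. The same description holds for $Q$ and $Q^1$.

\subsection{Compatibility}

For large $t_0$, let $\Sigma_\xi$ be the part $\{t>t_0\}$ of the sector at a repelling point $\xi\in X$. We write $K_\psi$ for the pointwise dilatation of a map $\psi$.

\begin{prop}\label{prop:model}
The marking extends to a homeomorphism $\psi$ of $\ovl\D$, locally quasiconformal in $\D$, with $\psi(P)=Q$ and with the following properties.
\begin{enumerate}[label=\rm(\alph*),leftmargin=10mm]
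\item $F\circ\psi=\psi\circ B$ on $\D\sm Z_0$, where $Z_0$ is the union of $\ovl P$ and a compact subset of $\D$.
\item For each large $t_0$ there is $C$ such that the following holds for almost every $z$. If the orbit of $z$ avoids $\bigcup\Sigma_\xi$, then $K_\psi(z)\le C$. If it first enters this set at time $k$, then $K_\psi(z)\le C\,t(B^k(z))$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The boundary curves.} Map $\partial P\sm\partial P^1$ to $\partial Q\sm\partial Q^1$ by diffeomorphisms, piece by piece. The equation $F\circ\psi=\psi\circ B$ extends $\psi$ inductively along the tails, and then to $\partial P^1$. On the tails we get
\[
\psi(\alpha^\pm_\xi(t))=\beta^\pm_{\mm(\xi)}(\theta^\pm_\xi(t)),\qquad\theta^\pm_\xi(t+2)=\theta^\pm_\xi(t)+2,
\]
so the functions $\theta_\xi^\pm$ are bi-Lipschitz.

\emph{The sectors.} At a repelling $\xi$, send the point \eqref{eq:sector} to $\zeta=ih+te^{i\pi(1-u)/2}$. In logarithmic coordinates this is $(t,u)\mapsto(\log t,u)$ up to constant scalings, so its dilatation is $O(t)$.

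At $\xi_0$, first flatten the two sides by a vertical shear, which is bi-Lipschitz by \eqref{eq:alpha}. Then apply $z\mapsto z|z|+ih$. This map is quasiconformal, and by \eqref{eq:alpha} it is bi-Lipschitz in the parameter $t$ on the sides.

In both cases, postcomposing with a bi-Lipschitz change of $\re\zeta$ produces the required boundary values. This defines $\psi$ on $\ovl P$ near $X$.

\emph{The rest of $P^1$.} Near the points of $B^{-1}(X)\sm X$, define $\psi$ on $P^1$ by lifting under $B$ and $F$. The remaining parts of $P$ and of $P^1\sm\ovl P$ are finitely many relatively compact Jordan domains, and likewise on the group side. They are bounded by chord-arc curves, on which $\psi$ is already defined and bi-Lipschitz. So $\psi$ extends quasiconformally to them. Let $Z_0$ be the union of $\ovl P$ and the closures of these domains.

\emph{Pulling back.} Extend $\psi$ from $P^k$ to $P^{k+1}$ by $\psi=F^{-1}\circ\psi\circ B$, using the branch of $F^{-1}$ prescribed by the matching of lenses. The sets $P^k$ exhaust $\D$. So do their images, since the translates of $\Pi$ tile $\D$. The lenses of $\psi(P^k)$ shrink to points as $k\to\infty$, and $\psi|_{P^k}$ is continuous up to the ideal vertices. Hence $\psi$ extends continuously by $\mm$, and (a) holds.

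By (a), $K_\psi(z)$ equals the dilatation at the first point of the orbit that lies in $Z_0$. On $Z_0$ the dilatation is bounded outside $\bigcup\Sigma_\xi$, and is $O(t)$ inside. This gives (b).
\end{proof}

\section{The combination theorem}\label{sec:comb}

\subsection{Cusp points}

\begin{lemma}\label{lem:cusps}
For $\xi\in X$, the map $\phi$ has a limit $x_\xi\in\Cc$ as $z\to\xi$ in $\ovl P\cap\D$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=10mm]
\item If $x_\xi$ is finite, then $f(x_\xi)=x_{B(\xi)}$, and $x_\xi$ is a fixed point of $f^2$ that is repelling or has multiplier one. The point $x_{\xi_0}$ is the parabolic fixed point of $U$.
\item If $U$ is bounded or $f\in\mathcal B$, then all $x_\xi$ are finite.
\item If all $x_\xi$ are finite, then they are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
The arcs $\phi(\alpha_\xi^\pm[t,t+2])$ have bounded hyperbolic length in $U$ and tend to the boundary. So their spherical diameters tend to zero, and every finite accumulation point of $\phi\circ\alpha^\pm_\xi$ is fixed by $f^2$. The accumulation set is connected and countable, hence a single point. Since $\phi$ omits three values, Lindel\"of's theorem shows that the limits along the two sides agree, and that $\phi$ converges uniformly between them.

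Forward orbits converge to $\xi_0$ inside $P$, which identifies $x_{\xi_0}$. The rest of (a) follows from the Snail Lemma \cite[Lemma~16.2]{Mi}, applied to the local inverse of $f^2$.

Part (b) is clear for bounded $U$. If $f\in\mathcal B$ and $x_\xi=\infty$, then $x_{B(\xi)}=\infty$ by (a). By \eqref{eq:EL}, the cylindrical lengths of the arcs above decay geometrically. So the curve cannot tend to $\infty$, a contradiction.

For (c), note that
\[
O:=\ovl{\phi(P)}
\]
is compact and forward invariant. Suppose $x_\xi=x_{\xi'}$ with $\xi\neq\xi'$. A crosscut of $P$ from $\xi$ to $\xi'$ then gives a Jordan curve in $O$. By the maximum principle its interior lies in the Fatou set, hence in $U$. So $\phi$ tends to $x_\xi$ along a whole arc of $\Circle$, which is impossible.
\end{proof}

\subsection{The topological model}

For the rest of this section, assume that the new cusp points are finite and tame. Put $\chi=\psi\circ\phi^{-1}$ and $\widehat T=\chi^{-1}(T)$. By Lemma~\ref{lem:cusps}, $\widehat T$ is a bounded Jordan domain whose vertices are the cusp points. Define
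\[
\hat f:=\begin{cases}\chi^{-1}\circ F\circ\chi&\text{on }U\sm\widehat T,\\ f&\text{on }\C\sm U.\end{cases}
\]
Let $Z$ be the union of $\phi(Z_0\cap\D)$ and the cusp points. It is compact, and $\hat f=f$ outside $Z$.

The map $\hat f$ is continuous. This needs checking only at the cusp points. If $z\to x_\xi$ in $(Z\cap U)\sm\widehat T$, then $\chi(z)\to\mm(\xi)$ in $\ovl Q$. So $F(\chi(z))\to F(\mm(\xi))$ in $\ovl Q$, and $\hat f(z)\to x_{B(\xi)}=f(x_\xi)$.

Let $\mu$ be the Beltrami coefficient of $\chi$ on $U$. Pull it back to the other components of $\C\sm R$ by the first iterate that lands in $U$, and put $\mu=0$ on $R$. Then $f^*\mu=\mu$ almost everywhere outside $Z$. The dilatation $K=(1+|\mu|)/(1-|\mu|)$ is locally bounded on $\C\sm R$.

\subsection{Tubes}

For a new cusp point $x=x_\xi$, write $\Sigma_x=\phi(\Sigma_\xi)$, and transfer the depth $t$ to $\Sigma_x$. Let $\Sigma$ be the union of these sets.

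Choose disjoint disks $\Delta_x=D(x,\delta)$ as in Definition~\ref{def:tame}. The only preimage of $x$ in $O$ is the periodic one. So by compactness we may take $\delta$ so small that $f\colon\Delta_x^*\to\Delta_x$ is univalent and $O\cap f^{-1}(\Delta_x)\subset\Delta^*_x$. Then
\begin{equation}\label{eq:avoid}
f^{k-1}(W)\cap O=\emptyset\qquad\text{for every pullback $W$ of order $k\ge1$.}
\end{equation}
We count $\Delta_x$ itself as a pullback of order $0$. All pullbacks are simply connected, by the maximum principle.

Take $t_0$ so large that $\Sigma_x\subset\Delta_x$. A \emph{tube} is a component of $W\cap f^{-k}(\Sigma_x)$, where $W$ is a pullback of $\Delta_x$ of order $k$. Tubes arising from the same $W$ are \emph{siblings}; there are at most $N$ of them.

We have $\Sigma\subset O$ and $\Delta_x^*\cap f^{-1}(\Sigma_x)\subset\Sigma$. Together with \eqref{eq:avoid}, this shows that the tubes of order $k$ partition the set of points that first enter $\Sigma$ at time $k$. By Proposition~\ref{prop:model},
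\begin{equation}\label{eq:K}
K\le C\ \text{ outside the tubes},\qquad K\le C\,t\circ f^k\ \text{ on tubes of order }k.
\end{equation}

Let $A_j\subset\ovl{\Sigma_x}$ be the piece $\{j\le t\le j+1\}$. The local inverse of $f^2$ at $x$ maps $A_j$ onto $A_{j+2}$. If $x$ is repelling, it follows that
\begin{equation}\label{eq:rep}
A_j\subset D(x,Ce^{-cj}).
\end{equation}
If $x$ is parabolic with $\nu$ petals, the asymptotics of Fatou coordinates \cite[\S10]{Mi} give $|w-x|\asymp j^{-1/\nu}$ on $A_j$, and $\diam A_j=O(j^{-1-1/\nu})$. Hence, for $1\le\ell\le N$,
\begin{equation}\label{eq:par}
\int_{A_j}t(w)\,|w-x|^{2/\ell-2}\,dA(w)\le Cj^{-1-2/(\ell\nu)} .
\end{equation}

In the rest of this section, distances and diameters are spherical. We write $\sigma$ for spherical area and $D^\#(z,r)$ for a spherical disk.

\begin{lemma}\label{lem:tubes}
If $t_0$ is large enough, then:
\begin{enumerate}[label=\rm(\alph*),leftmargin=10mm]
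\item $\dist(E,E')\ge2\min(\diam E,\diam E')$ for tubes $E,E'$ that are not siblings;
\item $\int_EK\,d\sigma\le C\sigma(E)$ for all tubes $E$, with $C$ independent of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pullbacks of positive order omit $O\cup\{\infty\}$, so their Riemann maps form a normal family. By Koebe's theorem, there is $r_0>0$ such that, for every pullback $W$, the ratio of the spherical metric to the hyperbolic metric of $W$ varies by a factor of at most two on hyperbolic disks of radius $r_0$.

After uniformizing $W$, the map $f^k\colon W\to\Delta_x$ is a Blaschke product with at most $N$ factors. Therefore
\begin{equation}\label{eq:blaschke}
W\cap f^{-k}(D(x,r\delta))\ \text{ lies in $N$ pseudo-hyperbolic disks of radius }r^{1/N}.
\end{equation}
So for large $t_0$, every tube $E\subset W$ has hyperbolic diameter at most $r_0/10$. Hence $\dist(E,\partial W)\ge2\diam E$.

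Let $E'$ be a tube that is not a sibling of $E$, and whose order $k'$ is at most the order $k$ of $E$. Then $E'\cap W=\emptyset$. This is clear if $k'=k$. If $k'<k$, it follows from \eqref{eq:avoid}, since $f^{k-1}(E')\subset O$. This proves (a).

It suffices to prove (b) for the hyperbolic area of $W$. By the Schwarz lemma, the area of $E$ is at least that of $\Sigma_x$ in $\Delta_x$. So we only need a uniform bound for the integral of $t\circ f^k$ over $E$.

If $x$ is repelling, \eqref{eq:rep} and \eqref{eq:blaschke} bound this integral by $C\sum_jje^{-2cj/N}$. If $x$ is parabolic, then $f^k\colon W\to\Delta_x$ is conformally $z\mapsto x+\delta z^\ell$ with $\ell\le N$. The integral is then bounded by a constant times the sum of \eqref{eq:par} over $j$.
\end{proof}

\begin{lemma}\label{lem:scales}
We have $\int_{\Cc}K\,d\sigma<\infty$. For every $z\in\Cc$ there are radii $r_i>0$ with $r_{i+1}\le r_i/2$ and
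\begin{equation}\label{eq:lehto}
\sum_i r_i^2\Big(\int_{D^\#(z,r_i)}K\,d\sigma\Big)^{-1}=\infty .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:K} and Lemma~\ref{lem:tubes}(b), as the tubes are disjoint.

Fix $z$, and call a tube \emph{large at scale $r$} if $\dist(z,E)<r<\diam E$. The tubes that meet $D^\#(z,r)$ and are not large lie in $D^\#(z,2r)$. So the integral of $K$ over the part of $D^\#(z,r)$ outside the large tubes is $O(r^2)$. By Lemma~\ref{lem:tubes}(a), all tubes that are large at a given scale are siblings.

Suppose first that $z$ is not in the closure of any tube. For each pullback $W$, the scales at which one of its tubes is large form an open set bounded away from $0$. These sets are pairwise disjoint, so by connectedness they cover no interval $(0,r)$. Hence there are arbitrarily small scales with no large tube, and \eqref{eq:lehto} follows.

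Now let $z\in\ovl E$, where $E$ is a tube of order $k$ over $\Sigma_x$. If $f^k(z)\ne x$, then $f^k(z)\in U$ and $K$ is bounded near $z$. So assume $f^k(z)=x$. At small scales, only $E$ and its siblings can be large.

If $x$ is repelling, \eqref{eq:rep} gives $K(w)\le C\log(1/|w-z|)$ on these tubes near $z$. They therefore contribute $O(r^2\log(1/r))$. If $x$ is parabolic, let $\ell$ be the local degree of $f^k$ at $z$. By \eqref{eq:par} they contribute at most
\[
C\sum_{j\ge cr^{-\ell\nu}}j^{-1-2/(\ell\nu)}=O(r^2).
\]
In both cases \eqref{eq:lehto} holds with $r_i=2^{-i}$.
\end{proof}

\subsection{Straightening}

Let $\mu_j$ equal $\mu$ where $K\le j$, and $0$ elsewhere. Let $\Phi_j$ be the quasiconformal map with coefficient $\mu_j$ that fixes $0,1,\infty$.

The maps $\Phi_j$ are equicontinuous. Indeed, by the length--area inequality, the image of the annulus $D^\#(z,r)\sm\ovl{D^\#(z,r/2)}$ has modulus at least $cr^2/\int_{D^\#(z,r)}K\,d\sigma$. We may assume that $D^\#(z,r_1)$ omits two of the three fixed points. By \eqref{eq:lehto} and Gr\"otzsch's inequality, $\Phi_j(D^\#(z,r))$ is separated from these two points by an annulus whose modulus tends to infinity as $r\to0$, uniformly in $j$.

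The inverses are also equicontinuous. They satisfy $\int\|D\Phi_j^{-1}\|^2d\sigma\le\int K\,d\sigma$ and fix three points, so the Courant--Lebesgue lemma applies.

Thus, along a subsequence, $\Phi_j\to\Phi$ and $\Phi_j^{-1}\to\Phi^{-1}$ uniformly on $\Cc$, for some orientation-preserving homeomorphism $\Phi$. It is conformal on $\Int R$. Put
\[
g=\Phi\circ\hat f\circ\Phi^{-1},\qquad\Xi=\Phi\circ\chi^{-1},\qquad\tT=\Phi(\widehat T).
\]
On each compact subset of $U$ we have $\mu_j=\mu$ for large $j$. Hence $\Xi$ is conformal, and $g=\Xi\circ F\circ\Xi^{-1}$ is holomorphic on $\Phi(U)\sm\ovl{\tT}$.

Outside $Z$ we have $f^*\mu_j=\mu_j$, so $\Phi_j\circ f\circ\Phi_j^{-1}$ is holomorphic outside $\Phi_j(Z)$. Passing to the limit, $g$ is holomorphic outside $\Phi(Z)$. These two open sets cover $\C\sm\ovl{\tT}$.

Therefore $(\Phi,\Xi,g)$ is a conformal combination. It realizes $\mm$, because $\Xi^{-1}\circ\Phi\circ\phi=\psi$. If there is no new cusp point, then $K$ is bounded and $\Phi$ is quasiconformal. \qed

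\section{Combinations realized as correspondences}\label{sec:corr}

The next proposition completes the proof of part (A). The construction is that of \cite[\S\S5--6]{DMP}; we give it in a form that uses only Definition~\ref{def:comb}.

\begin{prop}\label{prop:corr}
For every conformal combination there are a function $\hh$ as in part {\rm(A)} and a Jordan domain $\cV\ni0$ with $\eta(\cV)=\Cc\sm\ovl\cV$, such that $\hh$ maps $\ovl\cV$ homeomorphically onto $\Cc\sm\tT$ and
\begin{equation}\label{eq:lift}
\hh\circ\eta=g\circ\hh\qquad\text{on }\ovl\cV\sm\{0\}.
\end{equation}
The correspondence \eqref{eq:corr} satisfies {\rm(i)} and {\rm(ii)}.
\end{prop}

\begin{proof}
\emph{Welding.} Glue the two disks $(\Cc\sm\tT)\times\{0,1\}$ by $(w,0)\sim(g(w),1)$, for $w\in\partial\tT$. The result is a topological sphere. Since $g$ extends conformally across the open sides of $\tT$, this sphere has a natural complex structure away from the $p$ vertices. Put
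\[
\hh(w,0)=w,\qquad\hh(w,1)=g(w),\qquad\eta(w,i)=(w,1-i).
\]
These maps are well defined, because $g$ is an involution on $\partial\tT$.

The function $\hh$ is continuous at each vertex. A non-constant holomorphic function on $\{r<|z|<1\}$ cannot have a single limit as $|z|\to r$ unless $r=0$. So the vertices are punctures, and $\hh$ and $\eta$ extend holomorphically across them.

Uniformize the sphere so that $(\infty,0)$ is $0$ and $(\infty,1)$ is $\infty$. After scaling, $\eta(z)=1/z$. Let $\cV$ be the interior of the first disk. The only pole of $\hh$ is a simple pole at $0$. The singularity at $\infty$ is essential, since $f$ takes all but at most one value of $J(f)$ infinitely often.

\emph{The map.} Put $\cR=\hh^{-1}(\Phi(R))$, $\cR_0=\cR\cap\ovl\cV$ and $\cE=\C_*\sm\cR$. The set $\Phi(R)$ is completely invariant under $g$. By \eqref{eq:lift}, $\cR$ and $\cE$ are invariant under $\eta$. They are unions of fibers of $\hh$, so they are fully invariant under $\mathfrak C$.

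The homeomorphism $\Phi^{-1}\circ\hh\colon\cR_0\to R$ conjugates $(\hh|_{\ovl\cV})^{-1}\circ\hh\circ\eta$ to $f$. The graph of this branch lies in $\mathfrak C$: this is clear away from the vertices, and follows at the vertices because $\mathfrak C$ is closed. This proves (i).

\emph{The group.} For $0\le j<p$ define
\[
\Lambda_j(z)=\begin{cases}(\Xi(q(z)),0),&z\in D_j,\\(\Xi(q(\gamma_jz)),1),&z\in\D\sm D_j.\end{cases}
\]
This is a conformal isomorphism from $\D$ onto a component $\cW_j$ of $\cE$, and
\[
\hh\circ\Lambda_j=\Xi\circ q,\qquad\eta\circ\Lambda_j=\Lambda_{j'}\circ\gamma_j .
\]
Define an automorphism $\tau$ of $\cW=\bigcup\cW_j$ by $\tau\Lambda_j=\Lambda_{j+1}$ for $j<p-1$, and $\tau\Lambda_{p-1}=\Lambda_0\rho$. Its orbits are the fibers of $\hh|_\cW$. So the branches of $\mathfrak C$ preserving $\cW$ are $\tau\eta,\dots,\tau^d\eta$. As $d\ge2$, they generate $\langle\tau,\eta\rangle$.

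In the charts $\Lambda_j$, every element of this group is given by elements of $G$. In the chart $\Lambda_0$, the elements $\tau^p$ and $\tau^{-j'}\eta\tau^j$ are the generators $\rho$ and $\gamma_j$. This proves (ii).
\end{proof}

\section{Obstructions to mating}\label{sec:obs}

Suppose that a combination realizes $\mm$, and let $\xi\in X$. A curve in $T$ ending at $\mm(\xi)$ corresponds to a curve ending at $\xi$, along which $\phi$ tends to $\Phi^{-1}(\Xi(\mm(\xi)))$. By Lindel\"of's theorem this point is $x_\xi$. So the cusp points are finite, and they are the $\Phi$-preimages of the vertices of $\tT$. Part (B) now follows from the next theorem, which does not refer to markings.

\begin{thm}\label{thm:obs}
Let $f\in\mathcal B$ have finite order, and let $(\Phi,\Xi,g)$ be a conformal combination. Let $v$ be a vertex of $\tT$ such that the periodic point $x=\Phi^{-1}(v)$ is repelling. Then no logarithmic asymptotic value of $f$ is eventually mapped to $x$.
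\end{thm}

The idea is that $\Phi$ turns exponential convergence to $x$ into polynomial convergence to $v$. An asymptotic value carries this distortion to infinity, and pulling it back from there contradicts the continuity of $\Phi^{-1}$.

\begin{proof}
Suppose that $f^k(s)=x$ for a logarithmic asymptotic value $s$. Replacing $x$ by $f(x)$ if necessary, we may assume that $k\geq0$ is the first time at which the orbit of $s$ meets the cycle of $x$.

\smallskip\noindent\textsc{Claim I:} \emph{There are points $y_n\to s$ such that, for large $n$,}
\begin{equation}\label{eq:yn}
|y_n-s|\le e^{-cn},\qquad|\Phi(y_n)-\Phi(s)|\ge n^{-C}.
\end{equation}

Take a non-periodic backward orbit $(p_n)$ in $J(f)$ that converges to the cycle of $x$, with $p_{2n}\to x$. The convergence is exponential. Let $z_n\in\ovl\cV$ satisfy $\hh(z_n)=\Phi(p_n)$. By \eqref{eq:lift}, $\hh(\eta(z_{n+1}))=\hh(z_n)$.

Let $e\in\partial\cV$ be the point over $v$, and let $\eps_n$ be the spherical distance from $z_n$ to $\{e,\eta(e)\}$. The map $\eta$ is a spherical isometry. Near each of the two points, $\hh$ is a constant plus a power of a local coordinate. Hence $\eps_{n+1}=\eps_n(1+O(\eps_n))$. This gives $1/\eps_{n+1}\le1/\eps_n+C$, so $\eps_n\ge c/n$ and $|\Phi(p_{2n})-v|\ge n^{-C}$.

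Choose $y_n\to s$ with $f^k(y_n)=p_{2n}$; these points lie in $J(f)$. The first inequality in \eqref{eq:yn} is clear. The points $s,\dots,f^{k-1}(s)$ are non-periodic points of $J(f)$, so their $\Phi$-images lie outside $\ovl{\tT}$. Thus $g^k$ is holomorphic, hence Lipschitz, near $\Phi(s)$. This gives the second inequality.

\smallskip\noindent\textsc{Claim II:} \emph{There are points $a_n,b_n\to\infty$ and $\theta>0$ such that $\log|b_n|\ge|a_n|^\theta$, while the cylindrical distance from $\Phi(a_n)$ to $\Phi(b_n)$ is bounded.}

Let $\Omega$ be a logarithmic tract over $D(s,\delta)$. For small $\delta$ it lies in the region where $g\circ\Phi=\Phi\circ f$. So $\Phi(\Omega)$ contains the closure of a logarithmic tract $\Omega_1$ of $g$ over a smaller disk $D(\Phi(s),\delta_1)$. Uniformize $\Omega$ and $\Omega_1$ by maps $\varphi$ and $\varphi_1$ of the right half-plane, with
\[
f(\varphi(\zeta))=s+\delta e^{-\zeta},\qquad g(\varphi_1(\zeta))=\Phi(s)+\delta_1e^{-\zeta}.
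\]
The map $\varphi^{-1}\circ\Phi^{-1}\circ\varphi_1$ commutes with translation by $2\pi i$. So it moves the points of $i\mathbb R$ by a bounded amount, and keeps them in a half-plane $\{\re\zeta\ge c\}$. Koebe's growth theorem for $\varphi$ gives
\begin{equation}\label{eq:growth}
|\Phi^{-1}(\varphi_1(iy))|\le(2+|y|)^C,\qquad y\in\mathbb R.
\end{equation}

By \eqref{eq:yn} there are $\zeta_n$ with $|\zeta_n|\le C\log n$ and $g(\varphi_1(\zeta_n))=\Phi(y_n)$. Put $b_n=\Phi^{-1}(\varphi_1(\zeta_n))$, so that $b_n\in\Omega$ and $f(b_n)=y_n$. The function equal to $\log(\delta/|f-s|)$ on $\Omega$ and to $0$ elsewhere is subharmonic. Poisson's inequality and Nevanlinna's first main theorem give
\[
cn\le\log\frac{\delta}{|y_n-s|}\le3T(2|b_n|,f)+O(1),
\]
where $T(r,f)$ is the Nevanlinna characteristic. As $f$ has finite order, $|b_n|\ge n^{c}$.

The arc $\Gamma_n=\varphi_1([-i|\zeta_n|,i|\zeta_n|])$ has harmonic measure $1/2$ in $\Omega_1$, seen from $\Phi(b_n)$. The boundary of $\Omega_1$ is connected and unbounded. By Beurling's projection theorem, its part in $D(0,\eps|\Phi(b_n)|)$ has harmonic measure $O(\sqrt\eps)$. So for a fixed small $\eps$, the arc $\Gamma_n$ is not contained in this disk. For large $n$ the disk contains $\varphi_1(0)\in\Gamma_n$. Hence there is $a_n$ with
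\[
\Phi(a_n)\in\Gamma_n,\qquad|\Phi(a_n)|=\eps|\Phi(b_n)|.
\]
By \eqref{eq:growth}, $|a_n|\le(\log n)^C$. This proves Claim II.

\smallskip\noindent\textsc{Pulling back.} There is $L$ with the following two properties. Every large $a$ has a preimage $a'$ with $|a'|\le(\log|a|)^L$; this is Koebe's theorem in a tract of $f$ over $\infty$. Every preimage $b'$ of a large $b$ satisfies $|b'|\ge(\log|b|)^{1/L}$, since $f$ has finite order. We may assume $\theta<1/L$. By (C3), $g$ is a covering over a neighborhood of $\infty$ and satisfies \eqref{eq:EL}.

Let $\ell_0$ be the bound on the distance in Claim II, and fix a large $M$. Suppose that $|a|\ge M$, that $\log|b|\ge|a|^\theta$, and that a path of cylindrical length $\ell\le\ell_0$ joins $\Phi(a)$ to $\Phi(b)$. Choose $a'$ as above, and lift the path under $g$ starting at $\Phi(a')$. The lift has length at most $\ell/2$, and ends at a point $\Phi(b')$ with $f(b')=b$. Since $|a'|\ge(\log M)^{1/L}$ is large,
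\[
\log|b'|\ge\frac1L\log\log|b|\ge\frac\theta L\log|a|\ge\frac\theta L|a'|^{1/L}\ge|a'|^\theta .
\]

Starting from $(a_n,b_n)$, repeat this step until the first coordinate has modulus less than $M$. This happens after finitely many steps, as $|a'|\le|a|/2$. The number of steps tends to infinity with $n$, because $a_n\to\infty$. We obtain points $a_n^*,b_n^*$ with
\[
|a_n^*|<M,\qquad|b_n^*|\ge\exp(|a_n^*|^\theta)\ge|a_n^*|+1,\qquad|\Phi(a_n^*)-\Phi(b_n^*)|\to0 .
\]
This contradicts the continuity of $\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gf}]
We have $f\in\mathcal B$, so the cusp points are finite. Sufficiency follows from Lemma~\ref{lem:gf} and part (A). Asymptotic values in $J(f)$ are isolated in $S(f)$, hence logarithmic. So necessity follows from part (B).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
Both maps have order one and finitely many singular values. For both, $0$ is a repelling fixed point and a logarithmic asymptotic value. If $G\in\mathscr G(2)$, then $p$ is odd, so $F$ fixes a vertex of $T$. In any combination this vertex corresponds to a fixed point of $f$ on $\partial U$. By Theorem~\ref{thm:obs}, it suffices to check that $U$ has degree two and that $\partial U$ contains no fixed point other than $0$.

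(a) The polynomial $2z+z^2$ is conjugate to $z^2$. So for small $\eps$ the map $f$ has a quadratic-like restriction with two fixed points: an attracting one near $-1$, and $0$. Its filled Julia set is a closed quasidisk whose boundary lies in $J(f)$. Hence the interior of this quasidisk is $U$.

(b) The only singular value in $U$ is the simple critical point $-1$, which is fixed, so $U$ has degree two. The fixed points of $f$ are $0$ and $-1+2\pi ik$, $k\in\mathbb Z$. The curve $\{-y\cot y+iy:\pi<y<2\pi\}$ and its complex conjugate are mapped into $(0,\infty)$, whose points escape. These curves separate $U$ from $\{|\im z|\ge2\pi\}$.
\end{proof}

\section{Basins of infinite degree}\label{sec:inf}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
\emph{The group.} Let $G$ act on the upper half-plane, with $\rho(z)=z+2$ and $\gamma_0(z)=-1/z$. Let $D_0=\{|z|\le1\}$, let $\Pi$ be the region above all translates $\rho^k(D_0)$, and let $q(z)=e^{\pi iz}$. Put $T=q(\Int\Pi)\cup\{0\}$, and $F\circ q=q\circ\gamma_0$ on $D_0$. Then $T$ is a monogon. Define $Q$ and $Q^1$ as before, using horodisks at the vertices of $\Pi$ and $\gamma_0(\Pi)$ that are equivalent to $1$.

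\emph{The basin.} Put $a_0=\phi^{-1}(a)$. In a suitable half-plane coordinate $u$ on the source, $B$ is $e^{\pi iu}$ followed by an automorphism of $\D$. So $B$ is analytic on $\Circle$ except at one point $\omega$, where its angular limit is $a_0\in\D$. In particular $\omega$ is not a Denjoy--Wolff point, and in the parabolic case $B$ has a triple fixed point as before. Let $X$ consist of this point, or of the repelling fixed point given in the statement. Define $P$ and $P^1$ as before, with $a_0\in P_0$.

\emph{Compatibility.} The lenses of $P^1$ form two infinite sequences, one on each side of the point of $X$, accumulating at $\omega$. The same holds for $Q^1$, and we match the lenses in order. Construct $\psi\colon P\to Q$ as in Proposition~\ref{prop:model}, with $\psi(a_0)=0$. The only new task is to define $\psi$ on $P^1$ near $\omega$.

Lift $\psi$ to a homeomorphism $\psi_1\colon P^1\to q^{-1}(Q)$ with $q\circ\psi_1=\psi\circ B$. It commutes with translation by $2$. The lenses of $Q^1$ correspond under $q\circ\gamma_0$ to the half-disks $\rho^k(D_0)$ with $k\ne0$. Since $k=0$ is skipped, we can choose the lift so that the required values on $\partial P^1$ are $q\gamma_0\psi_1(u)$ for $\re u\gg0$ and $q\gamma_0\psi_1(u-2)$ for $\re u\ll0$.

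Fix a large $M$, and use these two formulas on $P^1\cap\{\re u\ge M\}$ and $P^1\cap\{\re u\le-M\}$. On the half-strip $Y=\{|\re u|\le M,\ \im u\ge M\}$, use $q\gamma_0\psi_1\circ\ell$, where $\ell$ is the horizontal affine stretch taking $[-M,M]$ to $[-M-2,M]$. The dilatation on $Y$ is bounded.

The rest of the construction is unchanged, except that $Z_0$ now also contains $Y$. We get a locally quasiconformal homeomorphism $\psi$ of $\D$ satisfying (a) and (b) of Proposition~\ref{prop:model} with this $Z_0$.

\emph{The correspondence.} The set $\phi(Y)\subset U$ is closed in $\C$, because $f\to a\in U$ along it. Section~\ref{sec:comb} uses only that $Z$ is closed and meets $\partial U$ in the cusp points, so it applies. It gives (C1)--(C3), except that the exceptional subset of $U$ in (C3) is unbounded. Section~\ref{sec:corr} does not use the boundedness of that set. The branches preserving $\cW_0$ are now $\rho^k\gamma_0$, $k\ne0$, and they generate $G$.

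\emph{The example.} Let $f(z)=e^z-1$. Its parabolic basin contains the left half-plane and is completely invariant, so the theorem applies with $a=-1$. The function $\hh$ omits $\Xi(0)$, which we may assume is $0$. Thus $\hh(z)=e^{v(z)}/z$ with $v$ entire.

The map $\Phi$ is quasiconformal, and $g$ is bounded on $\Phi(Z)\sm\tT$. So $\hh$ has finite order, and $v$ is a polynomial. For large $M$ the set $\{|\hh|>M\}$ has exactly one unbounded component, as the same is true for $f$. So $v$ has degree one, and $\hh(z)=ce^{bz}/z$.

This function has a critical point at $1/b$. On the other hand, $\hh$ is locally injective except possibly at the welded vertex, which is a fixed point of $\eta$. Hence $b=\pm1$. Conjugating by $z\mapsto-z$ if necessary, and scaling $\hh$, we get $\hh(z)=e^z/z$.
\end{proof}

Parts (A) and (B) do not give a criterion for all entire maps. They leave open the non-admissible markings, and the case of asymptotic values landing on a new parabolic cusp point. The main remaining case is that of recurrent critical orbits.

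\begin{question}
Let $f$ have finitely many singular values, no asymptotic value, and uniformly bounded local degree. Is every admissible marking realized, even when a recurrent critical orbit accumulates on a new cusp point?
\end{question}

\end{document}
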